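\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title[Non-split prime divisors of linear recurrences]{Almost all non-split primes divide a generic linear recurrence of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"arviniemi showed, under the generalized Riemann hypothesis, that the prime divisors of a generic linear recurrence of order $d \ge 3$ have lower density at least $1/(d-1)$, and predicted the bound $1 - 1/d!$. Under the same hypothesis we prove the prediction for $d = 4$: almost every prime modulo which the characteristic polynomial does not split completely divides a term. The sequence is moreover equidistributed modulo almost all such primes. The divisibility statement comes from a criterion on the Frobenius element which applies to recurrences of any order.
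\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A prime is called a prime divisor of a sequence of integers if it divides some term. We study how many prime divisors a linear recurrence $(a_n)$ has. Throughout, $P \in \Z[x]$ is the characteristic polynomial of the shortest recursion satisfied by $(a_n)$, and its degree $d$ is the order of the sequence. We assume that the roots $\alpha_1, \ldots, \alpha_d$ of $P$ are distinct and non-zero.

P\'olya \cite{polya} showed that there are infinitely many prime divisors, apart from degenerate cases. For order two their density is understood under the generalized Riemann hypothesis (GRH) for Dedekind zeta functions, through the link with Artin's primitive root conjecture (see \cite{stephens}, \cite{moree-stevenhagen}).

For higher orders, Roskam \cite{roskamPD} treated the primes modulo which $P$ is irreducible. He assumed a version of Artin's conjecture in $\F_{p^d}$ which is not known to follow from GRH. J\"arviniemi \cite{jarviniemi} used GRH alone, and treated the primes modulo which the irreducible factors of $P$ have degrees $1$ and $d-1$. For non-degenerate $P$ with Galois group $S_d$ this gives lower density $1/(d-1)$. He predicted \cite[Section 8]{jarviniemi} that almost every prime modulo which $P$ does not split into linear factors is a prime divisor, so that the lower density is at least $1 - 1/d!$. The split primes have to be left out, as a positive proportion of them are expected to divide no term.

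The method of \cite{jarviniemi} gives no information on the other residues taken by $(a_n)$. In a later paper \cite{jarviniemiOrders}, J\"arviniemi proved equidistribution results in orders $4$ and $6$. These hold for a set of primes of large upper density, and require the splitting field of $P$ to be linearly disjoint from an unspecified number field.

Here we prove the prediction for $d = 4$, raising the density from $1/3$ to $23/24$. To our knowledge it had not been established in any order $d \ge 3$. We also obtain equidistribution, in the following sense. Let $\mu_p(c)$ be the proportion of $n$ in a period with $a_n \equiv c \pmod p$. We say that $(a_n)$ is \emph{equidistributed modulo almost all primes} of a set $S$ if, for each $\eta > 0$,
$$\sum_{c \in \F_p} \left|\mu_p(c) - \frac1p\right| \le \eta$$
holds for all $p \in S$ outside a set of density zero. This does not imply that the particular residue $0$ is attained.

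\begin{theorem}
\label{thm:main}
Assume GRH. Let $(a_n)$ be a linear recurrence of order four whose characteristic polynomial $P$ has Galois group $S_4$. Let $S$ be the set of primes modulo which $P$ is not a product of linear factors. Then almost all primes of $S$ are prime divisors of $(a_n)$, and $(a_n)$ is equidistributed modulo almost all primes of $S$. In particular, the prime divisors have lower density at least $23/24$.
\end{theorem}

The first assertion is a case of a criterion which does not require $P$ to be irreducible or its roots to be independent. Let $F$ be the splitting field of $P$, and write
$$a_n = \gamma_1\alpha_1^n + \ldots + \gamma_d\alpha_d^n, \qquad \gamma_i \in F^*.$$
The quotients $\alpha_i/\alpha_j$ generate a group $\Lambda \subset F^*$ on which $\Gal(F/\Q)$ acts. Suppose that $\Lambda$ is torsion-free, with basis $\xi_1, \ldots, \xi_s$. We call $s$ the \emph{rank} of the sequence. Expressing each $\alpha_i/\alpha_1$ in the basis gives a Laurent polynomial $f$ with
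$$a_n = \alpha_1^n f(\xi_1^n, \ldots, \xi_s^n).$$
We call $(a_n)$ \emph{indecomposable} if $\Lambda$ is torsion-free and $f(X_1^k, \ldots, X_s^k)$ is irreducible in $\overline{\Q}[X_1^{\pm1}, \ldots, X_s^{\pm1}]$ for every $k \ge 1$. This does not depend on the basis or on the numbering of the roots.

\begin{theorem}
\label{thm:general}
Assume GRH. Let $(a_n)$ be indecomposable. Suppose that $1$ or $-1$ is a simple eigenvalue of $\sigma \in \Gal(F/\Q)$ acting on $\Lambda \otimes \Q$. Then almost all primes whose Frobenius class contains $\sigma$ are prime divisors of $(a_n)$.
\end{theorem}

\begin{corollary}
\label{cor:rank3}
Assume GRH. Let $(a_n)$ be indecomposable, of rank three and of any order. Then almost all primes whose Frobenius elements do not act on $\Lambda \otimes \Q$ as $\pm I$ are prime divisors of $(a_n)$.
\end{corollary}

For the primes excluded in the corollary, the zeros of $(a_n)$ modulo $p$ repeat with period $p \mp 1$. They thus play the role of the split primes.

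As an example, let $\mathcal{C}$ be a curve of genus two over $\F_q$ with Frobenius eigenvalues $\omega_1, \omega_2, q/\omega_1, q/\omega_2$, where $q, \omega_1, \omega_2$ are multiplicatively independent. Under GRH, almost every prime which does not split completely in $\Q(\omega_1, \omega_2)$ then divides $\#\mathcal{C}(\F_{q^n})$ for some $n$. See Section \ref{sec:conclude}.

When the rank is as large as possible, the criterion can be read off from the factorization of $P$ modulo $p$.

\begin{theorem}
\label{thm:independent}
Assume GRH. Let $d \ge 3$, and suppose that $\alpha_2/\alpha_1, \ldots, \alpha_d/\alpha_1$ are multiplicatively independent. Let $S$ be the set of primes modulo which $P$ has exactly two irreducible factors, or has exactly one irreducible factor of even degree.
\begin{enumerate}[(i)]
\item Almost all primes of $S$ are prime divisors of $(a_n)$.
\item Let $P$ be irreducible. Remove from $S$ the primes modulo which $P$ is a product of two irreducibles of the same degree $e \ge 3$. Then $(a_n)$ is equidistributed modulo almost all of the remaining primes.
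\item Let $P$ be irreducible, with $d$ even and $|P(0)| > 1$, and let $\eta > 0$. For almost all primes $p$ modulo which $P$ is irreducible, $(a_n)$ attains every residue modulo $p$, and $|p\mu_p(c) - 1| \le \eta$ for all $c \ne 0$.
\end{enumerate}
\end{theorem}

Part (i) contains the theorems of \cite{jarviniemi}. For even $d$ it also covers the primes considered by Roskam, without his additional conjecture. For Galois group $S_d$ it gives the following lower densities $\delta_d$, and $\delta_d \gg (\log d)/\sqrt{d}$ in general.
$$\begin{array}{c|cccccc}
d & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
1/(d-1) & 1/2 & 1/3 & 1/4 & 1/5 & 1/6 & 1/7 \\
\delta_d & 1/2 & 23/24 & 1/2 & 619/720 & 23/48 & 2629/3360
\end{array}$$
We fall short of $1 - 1/d!$ for every $d \ne 4$. The obstacles are described in Section \ref{sec:discussion}.

GRH enters only through Lemma \ref{lem:artin}. Proofs of GRH have recently been announced (see \cite{erh}). We have not checked them, and so keep it as a hypothesis.

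We begin with an example, and then prove the divisibility statements in Sections \ref{sec:order}--\ref{sec:conclude}. Equidistribution is treated in Section \ref{sec:equi}.

\section{Overview of the method}
\label{sec:overview}

Consider the sequence
$$a_n = 2^n + 3^n + u^n + \bar{u}^n, \qquad u = 1 + \sqrt2, \quad \bar{u} = 1 - \sqrt2,$$
and a prime $p$ modulo which $2$ is not a square. The idea of \cite{jarviniemi} is to restrict $n$ to a progression on which the roots may be replaced by their norms. Here this means $n = r + j(p+1)$. It leaves a combination of $4^j$, $9^j$ and $(-1)^j$, whose zeros we cannot find.

We take $n = r + j(p-1)$ instead. This freezes the rational roots, while $u^{p-1} \equiv \beta := \bar{u}/u$. Hence
$$a_n \equiv u^r\beta^j + (2^r + 3^r) + \bar{u}^r\beta^{-j}.$$
Now $\beta$ lies in the subgroup of order $p+1$ of $\F_{p^2}^*$. Under GRH, for a suitable fixed $h$ and most $p$, the powers of $\beta$ include all $h$th powers in this subgroup. So we need some $r$ for which
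\begin{equation}
\label{equ:example}
u^rY^{2h} + (2^r + 3^r)Y^h + \bar{u}^r
\end{equation}
has a root $y$ modulo $p$ with $y^p = y^{-1}$.

Conjugating the coefficients of \eqref{equ:example} inverts its roots. The Frobenius therefore sends a root $y$ to the inverse of some root. If \eqref{equ:example} is irreducible, this root is $y$ itself with probability $1/(2h)$. Zannier's version of Hilbert's irreducibility theorem lets us choose values of $r$ one at a time, so that each polynomial is irreducible over the field generated by all the previous ones. Every new $r$ then gives an independent chance of success, and almost every $p$ eventually succeeds.

In general, a simple eigenvalue $\pm 1$ provides a progression on which all the quotients $\alpha_i/\alpha_j$ become powers of one number $\beta$.

The reduction to $h$th powers and the plan of varying $r$ are due to J\"arviniemi. He arrives at binomial equations, and handles them with Zannier's theorem on Pisot's $d$th root conjecture \cite{zannierPisot}. Allowing arbitrary polynomials, and the group of order $p+1$, is what gives the other factorization types.

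\section{Orders in the groups of order $p-1$ and $p+1$}
\label{sec:order}

Fix $\sigma \in \Gal(F/\Q)$. A \emph{$\sigma$-prime} is an unramified prime $\fP$ of $F$ with Frobenius element $\sigma$. We write $p$ for the prime under $\fP$, and embed the residue field in $\overline{\F}_p$. We freely discard finitely many primes, so that any fixed non-zero algebraic number is a unit at the primes considered. For $\eps = \pm1$ let
$$U_\eps = \{y \in \overline{\F}_p^{\,*} : y^p = y^\eps\},$$
a cyclic group of order $p - \eps$. If $\beta \in F^*$ and $\sigma(\beta) = \beta^\eps$, the reduction of $\beta$ modulo a $\sigma$-prime generates a subgroup of $U_\eps$. We call its index the \emph{index of $\beta$}.

The next lemma is proved by Hooley's method \cite{hooley}. The case $\eps = 1$ is well known. For $\eps = -1$ and quadratic $F$ it is essentially due to Roskam \cite{roskamArtin}; see \cite{jarviniemiOrders} and \cite{kimmel} for related results in larger fields.

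\begin{lemma}
\label{lem:artin}
Assume GRH. Let $\beta \in F^*$ satisfy $\sigma(\beta) = \beta^\eps$, and suppose that $\beta$ is not a root of unity. Consider the primes $p$ lying under a $\sigma$-prime at which $\beta$ has index greater than $C$. Their upper density tends to $0$ as $C \to \infty$.
\end{lemma}

\begin{proof}
Let $K$ be the fixed field of $\sigma$. The prime of $K$ under a $\sigma$-prime has norm $p$. For $t \ge 1$ let $\Omega_t$ be the set of all $t$th roots of $\beta$ and of $\beta^{-1}$. The field $F_t = F(\Omega_t)$ is Galois over $K$, and $[F_t : K] \gg t\varphi(t)$ by Kummer theory (see \cite{perucca-sgobba}).

Suppose that $t$ divides the index of $\beta$ at $\fP$. Then $p \nmid t$, so $\fP$ is unramified in $F_t$. Let $\tau \in \Gal(F_t/K)$ be the Frobenius element of a prime above $\fP$. For $y \in \Omega_t$ we have $y^{p - \eps} = \beta^{\pm(p-\eps)/t} \equiv 1$, and so $\tau(y) \equiv y^\eps$. The two sides are $t$th roots of the same number, so they are equal.

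Thus $\tau$ acts as $\sigma$ on $F$ and as $y \mapsto y^\eps$ on $\Omega_t$. This determines $\tau$ independently of $\fP$. It also shows that $\tau$ is central, since $\Gal(F/K)$ is abelian and $\Gal(F_t/K)$ preserves $\Omega_t$.

Under GRH, the number of primes of $K$ of norm at most $x$ with a given central Frobenius element in $F_t$ is
$$\frac{\operatorname{Li}(x)}{[F_t : K]} + O\left(\sqrt{x}\left(\frac{\log |\operatorname{disc} F_t|}{[F_t : K]} + \log x\right)\right)$$
by \cite[Th\'eor\`eme 4]{serre}. Only the primes dividing $t$ and a fixed finite set of primes ramify, so $\log|\operatorname{disc} F_t| \ll [F_t : K]\log 2t$ by \cite[\S1]{serre}. Put $z = \sqrt{x}/(\log x)^3$. The number of $p \le x$ for which the index has a divisor in $(C, z]$ is therefore
$$\ll \sum_{C < t \le z}\left(\frac{\pi(x)}{t\varphi(t)} + \sqrt{x}\log x\right) \ll \frac{\pi(x)}{C} + \frac{x}{(\log x)^2}.$$

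Now suppose that the index exceeds $C$ and has no such divisor. If all its prime factors were at most $C$, it would have a divisor in $(C, C^2]$. So for large $x$ it has a prime factor $\ell > z$, and $p \equiv \eps \pmod \ell$. By the Brun--Titchmarsh inequality, the primes $\ell \le \sqrt{x}\log x$ account for $O(\pi(x)\log\log x/\log x)$ values of $p$. If $\ell$ is larger, then $\fP$ divides $\beta^n - 1$ for some $1 \le n \le 2\sqrt{x}/\log x$. Each $n$ accounts for $O(n)$ primes, giving $O(x/(\log x)^2)$ in all.
\end{proof}

\section{Passing to a polynomial equation}
\label{sec:red}

Let $m$ be the order of $\sigma$, and let $\eps = \pm 1$ satisfy $\eps^m = 1$. For $x \in F^*$ put
$$\Pi(x) = \prod_{l=0}^{m-1}\sigma^l(x)^{\eps^l}, \qquad E = \sum_{l=0}^{m-1}\eps^lp^l.$$
Then $\Pi(\sigma x) = \sigma(\Pi(x)) = \Pi(x)^\eps$, and at a $\sigma$-prime we have
\begin{equation}
\label{equ:frob}
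x^E \equiv \Pi(x) \pmod{\fP}.
\end{equation}
We define $a_n$ for all $n \in \Z$ by the formula $\sum \gamma_i\alpha_i^n$. The extended sequence is periodic modulo $p$, so negative indices are harmless.

We now take the setting of Theorem \ref{thm:general}, with $\eps$ the simple eigenvalue. On $\Lambda \otimes \Q$ the map $\Pi$ is $m$ times the projection to the $\eps$-eigenspace. As $\Lambda$ is torsion-free, $\Pi(\Lambda)$ is infinite cyclic. Let $\beta$ be a generator, and define a surjective homomorphism $w : \Lambda \to \Z$ by $\Pi(\xi) = \beta^{w(\xi)}$. We have
$$\sigma(\beta) = \beta^\eps, \qquad w(\sigma\xi) = \eps w(\xi).$$
Number the roots so that all $w_i := w(\alpha_i/\alpha_1)$ are non-negative. Then $w_1 = 0$ and $W := \max_i w_i \ge 1$. For $r \in \Z$ define
$$Q_r(Y) = \sum_{i=1}^d \gamma_i\alpha_i^rY^{w_i} \in F[Y].$$

\begin{lemma}
\label{lem:red}
Let $r, j \in \Z$ and $h \ge 1$.
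\begin{enumerate}[(i)]
\item If $Q_r(\beta^j) \equiv 0$ modulo a $\sigma$-prime above $p$, then $p$ is a prime divisor of $(a_n)$.
\item If $y \ne 0$ is a root of $Q_r(Y^h)$, then $y^\eps$ is a root of $(\sigma Q_r)(Y^h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equ:frob} we have $(\alpha_i/\alpha_1)^E \equiv \beta^{w_i}$. Hence $a_{r + jE} \equiv \alpha_1^{jE}Q_r(\beta^j)$, which gives (i).

Write $\sigma(\alpha_i) = \alpha_{\sigma(i)}$. The $a_n$ are rational and determine the $\gamma_i$, so $\sigma(\gamma_i) = \gamma_{\sigma(i)}$. Also $w_{\sigma(i)} - w_{\sigma(1)} = \eps w_i$. Therefore
$$(\sigma Q_r)(Y) = \sum_{i=1}^d \gamma_{\sigma(i)}\alpha_{\sigma(i)}^rY^{\eps(w_{\sigma(i)} - w_{\sigma(1)})} = Y^{-\eps w_{\sigma(1)}}Q_r(Y^\eps),$$
and (ii) follows.
\end{proof}

\section{Irreducibility results}
\label{sec:irred}

We use the following theorem of Zannier.

\begin{lemma}
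\label{lem:zannier}
Let $M$ be a number field and let $\xi_1, \ldots, \xi_s \in M^*$ be multiplicatively independent. Let $g \in M[X_1^{\pm1}, \ldots, X_s^{\pm1}][Y]$ have degree $n \ge 1$ in $Y$. Suppose that $g(X_1^k, \ldots, X_s^k, Y)$ is irreducible over $\overline{\Q}(X_1, \ldots, X_s)$ for every $k \ge 1$. Then for some $r \in \Z$ the polynomial $g(\xi_1^r, \ldots, \xi_s^r, Y)$ has degree $n$ and is irreducible over $M$.
\end{lemma}

This is \cite[Theorem 1]{zannierHilbert}, applied to the cover of $\mathbb{G}_m^s \times \mathbb{G}_a$ defined by $g = 0$ and to the Zariski dense cyclic group generated by $(\xi_1, \ldots, \xi_s, 1)$. The hypothesis on $g$ is the pull-back condition of that paper. The theorem gives irreducible fibres over a coset of finite index. The coset is Zariski dense, so we may avoid the zeros of the leading coefficient and the discriminant of $g$.

\begin{lemma}
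\label{lem:irred}
Let $h \ge 1$ and let $M \supset F$ be a number field. For some $r \in \Z$ the polynomial $Q_r(Y^h)$ has degree $hW$ and is irreducible over $M$.
\end{lemma}

\begin{proof}
Put
$$g(X_1, \ldots, X_s, Y) = f(X_1Y^{hw(\xi_1)}, \ldots, X_sY^{hw(\xi_s)}).$$
This is a polynomial of degree $hW$ in $Y$ with non-zero constant term, and
$$g(\xi_1^r, \ldots, \xi_s^r, Y) = \alpha_1^{-r}Q_r(Y^h).$$
It remains to check the hypothesis of Lemma \ref{lem:zannier}.

We obtain $g(X_1^k, \ldots, X_s^k, Y)$ from $f$ by a monomial substitution whose map $\Z^s \to \Z^{s+1}$ on exponents is injective. Put this map in Smith normal form. After changing the basis of $\Lambda$, and passing to new monomial coordinates $Z_1, \ldots, Z_{s+1}$, our polynomial becomes $f(Z_1^{k_1}, \ldots, Z_s^{k_s})$ with all $k_i \ge 1$.

In any factorization of this Laurent polynomial, the factors may be taken free of $Z_{s+1}$. A factorization into two non-units would then give one of $f(Z_1^{k'}, \ldots, Z_s^{k'})$, where $k' = k_1 \cdots k_s$. This contradicts indecomposability. Gauss's lemma now gives irreducibility over $\overline{\Q}(X_1, \ldots, X_s)$.
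\end{proof}

We will also need a standard fact on curves with separated variables.

\begin{lemma}
\label{lem:separated}
Let $L$ be an algebraically closed field. Let $R_1, R_2 \in L(Y)$ be non-constant, and of degree less than the characteristic if this is positive. If $R_1$ and $R_2$ have no common finite critical value, then the numerator of $R_1(Y) - R_2(Z)$ is irreducible in $L[Y, Z]$.
\end{lemma}

\begin{proof}
Let $L_i$ be the splitting field of $R_i(Y) = T$ over $L(T)$. The extension $L_1 \cap L_2$ of $L(T)$ is tame, and unramified outside $\infty$. It is trivial by the Riemann--Hurwitz formula, so $L_1$ and $L_2$ are linearly disjoint. Hence the numerator is irreducible over $L(Z)$. It has no factor in $L[Z]$ of positive degree, because $R_1$ is non-constant and the numerator and denominator of $R_2$ are coprime.
\end{proof}

\section{Concluding the proof of divisibility}
\label{sec:conclude}

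Fix $h \ge 2$. For a finite Galois extension $M/\Q$ containing $F$, let $\Sigma(M)$ be the set of $\tau \in \Gal(M/\Q)$ which restrict to $\sigma$. Call $\tau \in \Sigma(M)$ \emph{good} if there are $r \in \Z$ and $y \in M^*$ with
\begin{equation}
\label{equ:good}
Q_r(y^h) = 0, \qquad \tau(y) = y^\eps,
\end{equation}
and \emph{bad} otherwise. Let $b(M)$ be the proportion of bad elements in $\Sigma(M)$.

\begin{lemma}
\label{lem:good}
The proportion $b(M)$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
Given $M$, take $r$ as in Lemma \ref{lem:irred} and let $y$ be a root of $Q_r(Y^h)$. As $hW \ge 2$, we have $y \ne 0$. Let $M'$ be the Galois closure of $M(y)$ over $\Q$.

The extensions of a given $\tau \in \Sigma(M)$ to $M'$ form a coset of $\Gal(M'/M)$. This group permutes the roots of $Q_r(Y^h)$ transitively. Hence the extensions send $y$ to each of the $hW$ roots of $(\sigma Q_r)(Y^h)$ equally often. One of these roots is $y^\eps$, by Lemma \ref{lem:red}(ii).

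So at least a proportion $1/(hW)$ of the extensions of any $\tau$ are good. All extensions of a good $\tau$ are good. Thus
$$b(M') \le \left(1 - \frac{1}{hW}\right)b(M),$$
and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\eta > 0$. Choose $C \ge 2$ so that the exceptional set of Lemma \ref{lem:artin} has upper density at most $\eta$. Put $h = C!$, and choose $M$ with $b(M) \le \eta$.

Since $Q_r \in F[Y]$, conjugation by $\Gal(M/F)$ preserves the set of good elements, and so also the set of bad ones. The conjugates of the bad elements in $\Gal(M/\Q)$ therefore number at most
$$[F : \Q] \cdot b(M)[M : F] \le \eta[M : \Q].$$
By the Chebotarev density theorem, the primes whose Frobenius class in $M$ contains a bad element have density at most $\eta$.

Let $p$ be a large prime outside these two sets whose Frobenius class in $F$ contains $\sigma$. Some prime of $M$ above $p$ has its Frobenius element $\tau$ in $\Sigma(M)$, and $\tau$ is good. Let $r$ and $y$ be as in \eqref{equ:good}, chosen once and for all for each good $\tau$. Modulo this prime we have $y^p \equiv y^\eps$, so $y$ reduces to an element of $U_\eps$. The index of $\beta$ divides $h$, so $y^h \equiv \beta^j$ for some $j$. By Lemma \ref{lem:red}(i), $p$ is a prime divisor.

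The exceptions thus have upper density at most $2\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank3}]
Consider a rational $3 \times 3$ matrix of finite order, different from $\pm I$. If it has a pair of non-real eigenvalues, the third eigenvalue is $\pm1$ and is simple. Otherwise its eigenvalues are $1, 1, -1$ or $1, -1, -1$. In each case Theorem \ref{thm:general} applies.
\end{proof}

For the curve $\mathcal{C}$ of the introduction, $\Lambda$ has basis $q, \omega_1, \omega_2$, and
$$f = 1 + X_0 - X_1 - X_0/X_1 - X_2 - X_0/X_2.$$
Substituting $(X_0^2, X_0X_1, X_0X_2)$ for the variables turns $f(X_0^k, X_1^k, X_2^k)$ into $X_0^k$ times
$$(X_0^k + X_0^{-k}) - (X_1^k + X_1^{-k} + c), \qquad c = X_2^k + X_2^{-k}.$$
The two brackets have finite critical values $\pm2$ and $c \pm 2$. By Lemma \ref{lem:separated} the difference is irreducible over the algebraic closure of $\Q(X_2)$. It has no non-unit factor in $X_2$ alone, so the sequence is indecomposable. No automorphism acts as $-I$, because $q$ is fixed. This proves the claim made about $\mathcal{C}$.

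\begin{proof}[Proof of Theorem \ref{thm:independent}(i)]
Here $f = \gamma_1 + \gamma_2X_1 + \ldots + \gamma_dX_{d-1}$. The polynomial $f(X_1^k, \ldots, X_{d-1}^k)$ defines a smooth projective hypersurface of positive dimension, and so is irreducible.

The representation $\Lambda \otimes \Q$ is the sum-zero part of the permutation representation on the roots. The multiplicity of the eigenvalue $1$ is thus the number of cycles of $\sigma$ minus one. The multiplicity of $-1$ is the number of cycles of even length. The cycle lengths are the degrees of the irreducible factors of $P$ modulo $p$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:independent}]
We first check that the quotients are independent whenever the Galois group is $S_d$ with $d \ge 4$. The relations among them span a subrepresentation of the sum-zero representation, which is irreducible. So if there is a relation, all $\alpha_i/\alpha_j$ are roots of unity. Then $\alpha_1^N = \ldots = \alpha_d^N \in \Q$ for some $N \ge 1$, and $F \subset \Q(\zeta_N, \alpha_1)$. This makes the Galois group metabelian, which $S_d$ is not.

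For $d = 4$, the factorization types $(3,1)$ and $(2,2)$ have two factors, and the types $(4)$ and $(2,1,1)$ have one factor of even degree. These are all the non-split types, and together they have density $23/24$.
\end{proof}

We record the density $\delta_d$ of the set $S$ in Theorem \ref{thm:independent} for Galois group $S_d$. A random permutation of $2k$ or $2k+1$ letters has no even cycle with probability $\binom{2k}{k}4^{-k}$. Hence, with $n = \lfloor d/2 \rfloor$, there is exactly one even cycle with probability
$$\sum_{j=1}^{n}\frac{1}{2j}\binom{2n - 2j}{n - j}4^{j - n} \gg \frac{\log d}{\sqrt{d}}.$$
For odd $d$ this is $\delta_d$. For even $d$ one adds the probability $d^{-1}\sum_{j < d} 1/j$ of having exactly two cycles.

\section{Equidistribution}
\label{sec:equi}

It remains to prove parts (ii) and (iii) of Theorem \ref{thm:independent}, so $P$ is now irreducible. We have the following property:
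\begin{equation}
\label{equ:relations}
\text{if } \alpha_1^{m_1}\cdots\alpha_d^{m_d} \text{ is a root of unity, then } m_1 = \ldots = m_d.
\end{equation}
Indeed, dividing such a product by a conjugate gives a relation among the quotients. So the exponent vector is Galois invariant, and hence constant by transitivity.

Fix $\sigma$ and a constant $C$, and work modulo a $\sigma$-prime. We will assume that a few fixed numbers have index at most $C$, and show that
\begin{equation}
\label{equ:goal}
\sum_{c \in \F_p}\left|\mu_p(c) - \frac1p\right| = o(1) \quad \text{as } p \to \infty.
\end{equation}
Part (ii) then follows from Lemma \ref{lem:artin} by letting $C \to \infty$.

\begin{lemma}
\label{lem:zeros}
Fix $\theta_1, \ldots, \theta_k \in F^*$ such that no $\theta_i/\theta_{i'}$ with $i \ne i'$ is a root of unity. Let $c_1, \ldots, c_k \in \overline{\F}_p$ be not all zero. Then the integers $j$ with $\sum c_i\theta_i^j = 0$ in $\overline{\F}_p$ have density $o(1)$, uniformly in the $c_i$.
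\end{lemma}

\begin{proof}
Suppose the density exceeds $\eta$. By Szemer\'edi's theorem \cite{szemeredi}, the zeros contain a $k$-term progression whose difference $t \ge 1$ is bounded in terms of $k$ and $\eta$. The Vandermonde determinant of $\theta_1^t, \ldots, \theta_k^t$ then vanishes modulo $\fP$. This happens for only finitely many $p$.
\end{proof}

\subsection{One even cycle}

Take $\eps = -1$ in \eqref{equ:frob}. For a root $\alpha$ in an odd cycle we have $\Pi(\alpha) = 1$. Along the even cycle, $\Pi(\alpha)$ alternates between two values $\beta$ and $\beta^{-1}$. Here $\sigma(\beta) = \beta^{-1}$, and $\beta$ is not a root of unity by \eqref{equ:relations}. Assume that its index $h$ is at most $C$.

Let $A_r$, $A_r'$ and $B_r$ be the sums of $\gamma_i\alpha_i^r$ over the roots with $\Pi(\alpha_i)$ equal to $\beta$, $\beta^{-1}$ and $1$, respectively. Modulo $\fP$ we have $A_r' = A_r^p$, $A_r \in \F_{p^2}$ and $B_r \in \F_p$, and
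$$a_{r + jE} = A_r\beta^j + B_r + A_r'\beta^{-j}.$$
Hence $\mu_p$ is the average, over $r$ in a period, of the distribution $\mu^{(r)}$ of
$$R_r(y) = A_ry^h + B_r + A_r'y^{-h}$$
for uniformly random $y \in U_{-1}$.

By Lemma \ref{lem:zeros}, only a proportion $o(1)$ of the $r$ have $A_r = 0$, and we discard them. For the rest, $R_r$ has degree $2h$, so $\mu^{(r)}(c) \le 2h/p$ for all $c$. The finite critical values of $R_r$ are the roots of
$$\Delta_r(c) = (c - B_r)^2 - 4A_rA_r'.$$
For fixed $c \in \overline{\F}_p$, this is a linear combination of the $r$th powers of monomials of degree at most two in the roots. By \eqref{equ:relations} and $d \ge 3$, no quotient of two distinct such monomials is a root of unity. The monomials coming from $A_rA_r'$ have non-zero coefficients. Apply Lemma \ref{lem:zeros} with $c$ a root of $\Delta_{r'}$. We find that $\Delta_r$ and $\Delta_{r'}$ are coprime for all but a proportion $o(1)$ of the pairs $(r, r')$.

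For such a pair the curve $R_r(y) = R_{r'}(z)$ is absolutely irreducible, by Lemma \ref{lem:separated}. Pick $\omega \in \F_{p^2} \setminus \F_p$. The substitution $y = (x - \omega)/(x - \omega^p)$ identifies $U_{-1}$ with $\mathbb{P}^1(\F_p)$, and turns each $R_r$ into an element of $\F_p(x)$. By Weil's bound the curve has $p + O_C(\sqrt{p})$ points with $y, z \in U_{-1}$. Thus
$$\sum_c \mu^{(r)}(c)\mu^{(r')}(c) = \frac{1 + o(1)}{p}.$$
For the other pairs this sum is at most $2h/p$.

The average $\mu'$ of the remaining $\mu^{(r)}$ therefore satisfies
$$\sum_c\left(\mu'(c) - \frac1p\right)^2 = \sum_c\mu'(c)^2 - \frac1p = o\left(\frac1p\right).$$
Now \eqref{equ:goal} follows from the Cauchy--Schwarz inequality.

\subsection{Two cycles}

Let the cycles be $I$ and $J$, with $|I| \ge |J|$. Write $a_n = A_n + B_n$, where $A_n$ and $B_n$ are the sums of $\gamma_i\alpha_i^n$ over $I$ and $J$. Put $v_n = (A_n, B_n) \in \F_p^2$.

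Take $\eps = 1$ in \eqref{equ:frob}. Then $\Pi(\alpha_i)$ takes one value $\nu_1$ on $I$ and one value $\nu_2$ on $J$. The numbers $\nu_1$, $\nu_2$ and $\nu_1/\nu_2$ are fixed by $\sigma$, and are not roots of unity by \eqref{equ:relations}. Assume that their indices are at most $C$. Let $D$ be the subgroup of $(\F_p^*)^2$ generated by $(\nu_1, \nu_2)$, so that $(p-1)/C \le |D| \le p-1$.

Let $\rho$ be the distribution of $v_n$, restricted to $(\F_p^*)^2$. Its total mass is $\kappa = 1 - o(1)$ by Lemma \ref{lem:zeros}. It is $D$-invariant, since $v_{n+E} = (\nu_1, \nu_2)v_n$. (Pairs are multiplied coordinatewise.)

\begin{lemma}
\label{lem:coset}
If $|I| > |J|$ or $|I| = |J| = 2$, then $\rho(\mathcal{O}) = o(1)$, uniformly over the cosets $\mathcal{O}$ of $D$.
\end{lemma}

We first deduce \eqref{equ:goal}. The lemma gives $\rho(v) = o(1/p)$ for every $v$. Each point of $\F_p^2$ lies on $p+1$ lines, and two distinct points lie on one line. Summing over all lines $\ell$, we get
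$$\sum_\ell\left(\rho(\ell) - \frac{\kappa}{p}\right)^2 = p\sum_v\rho(v)^2 - \frac{\kappa^2}{p} = o(1).$$
Let $\ell_{c,j}$ be the line $\nu_1^jX + \nu_2^jY = c$. For $c \ne 0$ and $0 \le j < \ord(\nu_1/\nu_2)$ these lines are distinct, and $\rho(\ell_{c,j}) = \rho(\ell_{c,0})$. There are at least $(p-1)/C$ values of $j$, so
$$\sum_{c \ne 0}\left(\rho(\ell_{c,0}) - \frac{\kappa}{p}\right)^2 = o\left(\frac1p\right).$$
Also $\sum_c|\mu_p(c) - \rho(\ell_{c,0})| = 1 - \kappa$. By the Cauchy--Schwarz inequality, the terms $c \ne 0$ contribute $o(1)$ to \eqref{equ:goal}. So does the term $c = 0$, because $\mu_p$ has total mass $1$.

For the lemma we use a theorem of Bourgain \cite[Theorem 2]{bourgain}. Given $k$ and $\eta > 0$, there is $\delta > 0$ with the following property for large $p$. If $g_1, \ldots, g_k \in \F_p^*$ and all $g_i/g_{i'}$ with $i \ne i'$ have order greater than $p^\eta$, then
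\begin{equation}
\label{equ:bourgain}
\left|\sum_{j=1}^{T}e_p(c_1g_1^j + \ldots + c_kg_k^j)\right| \le p^{-\delta}T \qquad (T > p^\eta,\ c_i \in \F_p^*).
\end{equation}
Here $e_p(x) = \exp(2\pi ix/p)$.

\begin{proof}[Proof of Lemma \ref{lem:coset}]
Suppose first that $|I| > |J| = e$. Fix $r$ and let $n = r + j(p^e - 1)$. Then $B_n = B_r$, while
$$A_n = \sum_{i \in I}\gamma_i\alpha_i^r\theta_i^j, \qquad \theta_i = \sigma^e(\alpha_i)/\alpha_i.$$
As $\sigma^e$ has no fixed point in $I$, neither the $\theta_i$ nor the quotients of two of them are roots of unity, by \eqref{equ:relations}. By Lemma \ref{lem:zeros}, $A_n$ takes each value for a proportion $o(1)$ of the $j$. The coset $\mathcal{O}$ has at most $|D|/\ord(\nu_2) \le C$ points with second coordinate $B_r$. Averaging over $r$ gives the claim.

Now let $I = \{1, 2\}$ and $J = \{3, 4\}$. Put $\theta = \alpha_2/\alpha_1$ and $\theta' = \alpha_4/\alpha_3$. We have $\sigma(\theta) = \theta^{-1}$, and we assume that $\theta$ too has index at most $C$. Fix $r$ and put $u_j = v_{r + j(p-1)}$. This depends only on $j$ modulo $p+1$. Its first coordinate is $c_1\theta^j + c_2\theta^{-j}$ with $c_1c_2 \ne 0$, and its second coordinate has the same form with $\theta'$. Hence
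$$u_{j-t} + u_{j+t} = \lambda_tu_j, \qquad \lambda_t = (\theta^t + \theta^{-t},\ \theta'^{\,t} + \theta'^{\,-t}).$$

Suppose that $u_j \in \mathcal{O}$ for at least $\eta(p+1)$ classes $j$, where $\eta > 0$ is fixed. It suffices to derive a contradiction for large $p$. By the three-term case of Szemer\'edi's theorem, there is $N = N(\eta)$ such that any $\eta N/2$ out of $N$ consecutive integers contain a three-term progression. At least $\eta(p+1)/2$ intervals of length $N$ modulo $p+1$ contain that many of our $j$. Each progression lies in at most $N$ intervals. So for some $1 \le t \le N$, at least $\eta(p+1)/(2N^2)$ classes $j$ satisfy
$$u_{j-t},\ u_j,\ u_{j+t} \in \mathcal{O}.$$

The quotient of the first coordinates of $u_{j+t}$ and $u_j$ is a M\"obius function of $\theta^{2j}$, with determinant $c_1c_2(\theta^t - \theta^{-t}) \ne 0$. It therefore takes each value for at most $2C$ classes $j$. It is unchanged when the triple is multiplied by an element of $D$. Multiplying our triples by all elements of $D$, we obtain $\gg_{\eta, C} p^2$ distinct solutions of
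\begin{equation}
\label{equ:triples}
u' + u'' = \lambda_tu, \qquad u, u', u'' \in \mathcal{O}.
\end{equation}

On the other hand, let $\widehat{\mathcal{O}}(x) = \sum_{u \in \mathcal{O}}e_p(x \cdot u)$ for $x \in \F_p^2$. By \eqref{equ:bourgain} with $k \le 2$, we have $|\widehat{\mathcal{O}}(x)| \le p^{1 - \delta}$ for $x \ne 0$, with a fixed $\delta > 0$. Both coordinates of $\lambda_t$ are non-zero for large $p$. By Parseval's identity, the number of solutions of \eqref{equ:triples} is
$$\frac{1}{p^2}\sum_x\widehat{\mathcal{O}}(x)^2\,\widehat{\mathcal{O}}(-\lambda_tx) \le \frac{|\mathcal{O}|^3}{p^2} + p^{1-\delta}|\mathcal{O}| = o(p^2).$$
This is a contradiction.
\end{proof}

\subsection{Individual residues}

In the situation of Theorem \ref{thm:independent}(iii), the Frobenius element is a single even cycle, so parts (i) and (ii) apply. Put $\nu = \alpha_1\cdots\alpha_d$, an integer with $|\nu| > 1$. We have
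$$a_{n + (p^d - 1)/(p-1)} \equiv \nu a_n \pmod p,$$
so $\mu_p$ is constant on the cosets of the subgroup of $\F_p^*$ generated by $\nu$. If $\nu$ has index at most $C$, then \eqref{equ:goal} gives $\mu_p(c) = (1 + o(1))/p$ uniformly for $c \ne 0$. We conclude by Lemma \ref{lem:artin}, the residue $0$ being attained by part (i). This completes the proofs of Theorems \ref{thm:independent} and \ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

The argument has two limitations. First, suppose that the eigenvalue $\eps$ has multiplicity $k \ge 2$. The substitution $n = r + jE$ then moves along a cyclic subgroup of $U_\eps^k$. Its index is at least $(p-1)^{k-1}$, so membership is no longer decided by the Frobenius element in a fixed number field. Split primes are the extreme case, and we prove nothing about them. In particular the sequence $3^n + 2^n + 1$, singled out in \cite{jarviniemi}, is untouched.

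Second, an eigenvalue which is a root of unity of order $e \ge 3$ leads to a group of order $\Phi_e(p)$, where $\Phi_e$ is the cyclotomic polynomial. The proof of Lemma \ref{lem:artin} breaks down there, since an index just above $\sqrt{p}$ no longer forces the order to be below $\sqrt{p}$.

In rank three one of the eigenvalues always avoids both problems, unless the Frobenius element acts as $\pm I$. This is why order four can be settled. For $d = 3$ our method misses the primes modulo which $P$ is irreducible. For $d = 5$ it misses the types $(5)$, $(3,1,1)$ and $(2,2,1)$.

Finally, the proof of Theorem \ref{thm:general} produces a zero modulo $p$, but does not count the zeros in a period. One expects $\mu_p(0) \sim 1/p$ for almost all primes in Theorem \ref{thm:main}. We have not proved this.

\end{document}
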